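\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin = 1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ang}[1]{\left\langle #1 \right\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\xx}{\mathbf{x}}

\begin{document}

\title{A maximum principle for reflection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bipartite graph $H$ with $m$ edges is weakly norming if the $m$-th root of the density of $H$ in $|f|$ is a norm on bounded measurable functions $f:[0,1]^2\rightarrow\RR$. Conlon and Lee proved that the graphs built from pairs of parabolic subgroups of a finite reflection group all have this property. We give a short, self-contained proof of their theorem, in which percolating sequences and iterated Cauchy--Schwarz inequalities are replaced by one extremal choice and one application of $2|ab|\leq a^2+b^2$. The same proof gives their results on norming graphs and on hypergraphs.
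\end{abstract}

\section{Introduction}

Let $H$ be a bipartite graph with $m\geq 1$ edges, each written as an ordered pair $uv$ with $u$ in the first part and $v$ in the second. For a bounded measurable function $f:[0,1]^2\rightarrow\RR$, put
\begin{align*}
	\norm{f}_H:=\left\vert\int\prod_{uv\in E(H)}f(x_u,x_v)\right\vert^{1/m}
	\quad\text{and}\quad
	\norm{f}_{r(H)}:=\norm{|f|}_H,
\end{align*}
where each variable is integrated over $[0,1]$ with respect to Lebesgue measure. We do not require $f$ to be symmetric, and we identify functions that agree almost everywhere. The graph $H$ is called \emph{norming} if $\norm{\cdot}_H$ is a semi-norm and \emph{weakly norming} if $\norm{\cdot}_{r(H)}$ is a norm.

The problem of identifying these graphs is due to Lov\'asz (see~\cite{L12}). Hatami~\cite{H10} proved that the weakly norming graphs include even cycles, complete bipartite graphs, and hypercubes, and Conlon and Lee~\cite{CL17} then traced all of these examples to a common source. Let $W$ be a finite reflection group, $S$ a set of simple reflections, and $W_1$ and $W_2$ the subgroups generated by two subsets $S_1$ and $S_2$ of $S$. The \emph{$(S_1,S_2;S,W)$-reflection graph} has as its vertex set the disjoint union of the coset spaces $W/W_1$ and $W/W_2$ and as its edges the pairs $(wW_1,wW_2)$ with $w\in W$. Our purpose is to give a simple proof of the main result of~\cite{CL17} and of its companion for signed functions, which appear there as Theorems~1.2 and~1.3.

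\begin{theorem}[Conlon--Lee]\label{thm:weak}
	Every reflection graph is weakly norming.
\end{theorem}

\begin{theorem}[Conlon--Lee]\label{thm:norming}
	If $S_1\cap S_2=\emptyset$, then the $(S_1,S_2;S,W)$-reflection graph is norming.
\end{theorem}

The original proof has three stages. First, the graph is embedded in Euclidean space, to show that each reflection cuts it into two symmetric halves. Next, an induction on length in $W$ produces a \emph{percolating sequence}, a sequence of folds along these cuts that spreads one edge over the whole graph. Finally, this sequence is converted into a H\"older-type inequality by building a tree of Cauchy--Schwarz inequalities, passing to a limit, and averaging over automorphisms. The simplest proof previously known to us is that of Baek, Conlon, and Lee~\cite{BCL25}. They replace the embedding by properties of the Bruhat order and its parabolic quotients, but they still construct a percolating sequence and they quote the final stage from~\cite{CL17}.

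We need none of these tools. We colour the elements of $W$ by functions and choose a colouring that maximises the associated integral, breaking ties in favour of having few bichromatic edges in the Cayley graph of $W$. If there is a bichromatic edge, we fold along the wall through it. Both folded colourings are maximisers, and one of them has fewer bichromatic edges. The maximiser we chose is therefore constant, and the theorems follow by rescaling. The only thing we quote about reflection groups is that simple reflections exist and generate the group.

This way of choosing a maximiser comes from statistical mechanics. Maximisers are used in the standard proof of the chessboard estimate~\cite{FILS78}, and the tie-breaking rule is the one used to prove Gaussian domination on the discrete torus. It goes back at least to Dyson, Lieb, and Simon~\cite{DLS78}; see~\cite[Section~5]{B09} for an exposition and~\cite[Section~10.3]{KTW26} for a recent instance. The folding inequality, Lemma~\ref{lem:fold}, is a version of the Cauchy--Schwarz step in~\cite{CL17}, and the passage from a H\"older-type inequality to the triangle inequality is Hatami's~\cite{H10}. Our contribution is to notice that the torus argument works on the Cayley graph of $W$ and that, when run there, it proves the whole theorem. In related work, Coregliano~\cite{C24} characterised the graphs with percolating sequences in terms of colourings that are stable under folding, while Gadde and Jain~\cite{GJ25} used cuts in the same Cayley graphs to prove convexity results for tensor invariants, by constructing positive semidefinite matrices.

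Section~\ref{sec:example} illustrates the argument on a hexagon. The proof itself, which does not depend on the example, is in Section~\ref{sec:proof}, and Section~\ref{sec:hyper} records the extension to hypergraphs.

\section{A motivating example}\label{sec:example}

Let $H=C_6$ have vertices $1,\dots,6$ in cyclic order and fix a finite family of functions, which we think of as colours. Write $\ang{f_1,\dots,f_6}$ for the integral in which the edge between $i$ and $i+1$ carries the function $f_i$. If we fix $x_1$ and $x_4$ and integrate out the other variables, we are left with a product $PQ$, with one factor for each of the two paths from $1$ to $4$. Since $2|PQ|\leq P^2+Q^2$,
\begin{align*}
	2\left|\ang{f_1,f_2,f_3,f_4,f_5,f_6}\right|\leq\ang{f_1,f_2,f_3,f_3,f_2,f_1}+\ang{f_6,f_5,f_4,f_4,f_5,f_6}.
\end{align*}
Hence, if the colouring on the left maximises the absolute value of the integral, then so do both colourings on the right.

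Now take a maximiser whose colour changes at as few vertices as possible and suppose that it changes somewhere, say at vertex $1$. If it changes at $p$ of the vertices $2,3$ and at $q$ of the vertices $5,6$, then it has more than $p+q$ changes. But the two folded colourings have $2p$ and $2q$ changes, and one of these numbers is at most $p+q$. This is a contradiction, so the maximum is attained by a constant colouring.

The count works because two consecutive edges on opposite sides of the cut are mirror images, so that folding gives them the same colour. In a general reflection graph, two edges that meet on the cut need not be mirror images. We will recover this property by counting changes of colour in the Cayley graph instead.

\section{Walls and folds}\label{sec:proof}

\subsection{Preliminaries on reflection groups}

Let $W$ be a finite group generated by orthogonal reflections of $\RR^n$. For a unit vector $\alpha$, write $s_\alpha$ for the reflection $y\mapsto y-2(y\cdot\alpha)\alpha$, and call $\alpha$ a \emph{root} if $s_\alpha\in W$. Since $ws_\alpha w^{-1}=s_{w\alpha}$, the group $W$ permutes the roots. A \emph{simple system} is a linearly independent set $\Delta$ of roots such that each root is a linear combination of $\Delta$ whose coefficients are either all non-negative or all non-positive. The root is called \emph{positive} or \emph{negative} accordingly. Simple systems exist, and the set $S=\{s_\gamma:\gamma\in\Delta\}$ of \emph{simple reflections} generates $W$ (see~\cite[Sections~1.3 and~1.5]{H90}).

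Let $\Gamma$ be the Cayley graph on $W$, with edges $\{w,ws\}$ for $w\in W$ and $s\in S$. It is connected, and $W$ acts on it by left multiplication. The next lemma is the standard description of a wall in $\Gamma$.

\begin{lemma}\label{lem:wall}
	For each reflection $t\in W$, there is a partition $W=L\cup R$ with $tL=R$ such that every edge of $\Gamma$ between $L$ and $R$ has the form $\{w,tw\}$.
\end{lemma}

\begin{proof}
	Write $t=s_\alpha$ and put $w$ in $L$ or $R$ according to whether $w^{-1}\alpha$ is positive or negative. Then $tL=R$, since $(tw)^{-1}\alpha=-w^{-1}\alpha$. Suppose that $w\in L$ and $ws_\gamma\in R$, where $\gamma\in\Delta$. Then $\beta:=w^{-1}\alpha$ is positive and $s_\gamma\beta$ is negative. These two roots differ by a multiple of $\gamma$, so the coefficient in $\beta$ of every other element of $\Delta$ is zero. Thus $\beta=\gamma$, which gives $s_\gamma=w^{-1}tw$, that is, $ws_\gamma=tw$.
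\end{proof}

\subsection{The maximum principle}

Let $H$ be the $(S_1,S_2;S,W)$-reflection graph. Take a variable $x_v$ for each $v\in V(H)$ and write $\xx_w:=(x_{wW_1},x_{wW_2})$ for $w\in W$. Fix a finite non-empty family $\FF$ of bounded measurable functions from $[0,1]^2$ to $\RR$. A \emph{colouring} $\chi$ assigns a function $\chi_w\in\FF$ to each $w\in W$, and its \emph{value} is
\begin{align*}
	\ang{\chi}:=\int\prod_{w\in W}\chi_w(\xx_w).
\end{align*}
Given $t$, $L$, and $R$ as in Lemma~\ref{lem:wall}, the \emph{fold} $\chi^L$ is the colouring with $\chi^L_{tw}=\chi^L_w=\chi_w$ for all $w\in L$. The fold $\chi^R$ is defined in the same way with $R$ in place of $L$.

\begin{lemma}\label{lem:fold}
	Every colouring $\chi$ satisfies $2\left|\ang{\chi}\right|\leq\ang{\chi^L}+\ang{\chi^R}$.
\end{lemma}

\begin{proof}
	Each vertex of $H$ is a coset, and so a subset of $W$. Let $V_L$, $V_R$, and $V_0$ consist of the vertices that lie in $L$, lie in $R$, and meet both, respectively. Left multiplication by $t$ swaps $V_L$ and $V_R$. It also fixes each $v\in V_0$. Indeed, $v$ is connected in $\Gamma$, because $W_1$ and $W_2$ are generated by subsets of $S$. It therefore contains an edge between $L$ and $R$, which has the form $\{w,tw\}$. The cosets $v$ and $tv$ then share the element $tw$, so they are equal.

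	Since $w\in wW_i$, the pair $\xx_w$ involves no variable from $V_R$ if $w\in L$ and no variable from $V_L$ if $w\in R$. Hence, $\ang{\chi}=\int PQ\,dx_{V_0}$, where
	\begin{align*}
		P(x_{V_0}):=\int\prod_{w\in L}\chi_w(\xx_w)\,dx_{V_L}
		\quad\text{and}\quad
		Q(x_{V_0}):=\int\prod_{w\in R}\chi_w(\xx_w)\,dx_{V_R}.
	\end{align*}
	Replacing $\chi$ by $\chi^L$ leaves $P$ unchanged and turns $Q$ into $\int\prod_{w\in L}\chi_w(\xx_{tw})\,dx_{V_R}$. As $t$ fixes every vertex of $V_0$, renaming $x_{tv}$ as $x_v$ for $v\in V_L$ shows that this is $P$ again. Thus $\ang{\chi^L}=\int P^2$ and, by symmetry, $\ang{\chi^R}=\int Q^2$. The lemma follows from $2|PQ|\leq P^2+Q^2$.
\end{proof}

\begin{proposition}\label{prop:max}
	The maximum of $\left|\ang{\chi}\right|$ over all colourings is attained by a constant colouring.
\end{proposition}

\begin{proof}
	Among the colourings that attain the maximum, choose $\chi$ so that $\Gamma$ has as few bichromatic edges as possible. If $\chi$ is not constant, then, since $\Gamma$ is connected, some edge $\{w,ws\}$ is bichromatic. Apply Lemma~\ref{lem:wall} to the reflection $t=wsw^{-1}$. Since $ws=tw$, this edge runs between $L$ and $R$. So if $\chi$ has $p$ bichromatic edges inside $L$ and $q$ inside $R$, then it has more than $p+q$ in total.

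	By Lemma~\ref{lem:fold}, both $\chi^L$ and $\chi^R$ attain the maximum. Both are invariant under $t$, so, by Lemma~\ref{lem:wall}, neither has a bichromatic edge between $L$ and $R$. They therefore have exactly $2p$ and $2q$ bichromatic edges, respectively. One of these numbers is at most $p+q$, contradicting the choice of $\chi$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:weak} and \ref{thm:norming}}\label{sec:deduce}

Let $d:=|W_1\cap W_2|$, so that each edge of $H$ equals $e(w):=(wW_1,wW_2)$ for exactly $d$ elements $w\in W$. Call a bounded measurable function on $[0,1]^2$ \emph{admissible} if it is non-negative or if $d=1$. Given an admissible function $f_e$ for each edge $e$, apply Proposition~\ref{prop:max} to the family $\FF=\{f_e^{1/d}:e\in E(H)\}$. Comparing the colouring $\chi_w=f_{e(w)}^{1/d}$ with the constant ones, we obtain
\begin{align*}
	\left\vert\int\prod_{e=uv\in E(H)}f_e(x_u,x_v)\right\vert\leq\max_{e\in E(H)}\norm{f_e}_H^m.
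\end{align*}
If we replace each $f_e$ by $f_e/a_e$ with $a_e>\norm{f_e}_H$, the right-hand side becomes less than $1$. Letting each $a_e$ decrease to $\norm{f_e}_H$ gives the H\"older-type inequality
\begin{align}\label{eqn:holder}
	\left\vert\int\prod_{e=uv\in E(H)}f_e(x_u,x_v)\right\vert\leq\prod_{e\in E(H)}\norm{f_e}_H.
\end{align}
Now let $f$ and $g$ be admissible. Expanding the product that defines $\norm{f+g}_H^m$ and applying~\eqref{eqn:holder} to each term, we get
\begin{align}\label{eqn:triangle}
	\norm{f+g}_H^m\leq\sum_{j=0}^m\binom{m}{j}\norm{f}_H^j\norm{g}_H^{m-j}=\left(\norm{f}_H+\norm{g}_H\right)^m.
\end{align}
Both $\norm{\cdot}_H$ and $\norm{\cdot}_{r(H)}$ are clearly homogeneous, so the two theorems are now almost immediate.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
	For any $f$ and $g$, the functions $|f|$ and $|g|$ are admissible, so~\eqref{eqn:triangle} gives
	\begin{align*}
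		\norm{f+g}_{r(H)}\leq\norm{|f|+|g|}_H\leq\norm{f}_{r(H)}+\norm{g}_{r(H)}.
	\end{align*}
	Placing $|f|$ on one edge and $1$ on the others in~\eqref{eqn:holder} gives $\int|f|\leq\norm{f}_{r(H)}$. Hence, $\norm{f}_{r(H)}=0$ only if $f=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norming}]
	By~\eqref{eqn:triangle}, it suffices to show that $d=1$. Let $U_i$ be the span of $\{\gamma\in\Delta:s_\gamma\in S_i\}$. Each reflection in $S_i$ changes any vector by an element of $U_i$, so $wy-y\in U_i$ for all $w\in W_i$ and $y\in\RR^n$. Since $\Delta$ is linearly independent and $S_1\cap S_2=\emptyset$, we have $U_1\cap U_2=\{0\}$. Thus, only the identity lies in $W_1\cap W_2$.
\end{proof}

\section{Hypergraph norms}\label{sec:hyper}

Subsets $S_1,\dots,S_k$ of $S$, generating subgroups $W_1,\dots,W_k$, define a \emph{reflection hypergraph}, with parts $W/W_1,\dots,W/W_k$ and edges $(wW_1,\dots,wW_k)$ for $w\in W$. The functionals $\norm{\cdot}_H$ and $\norm{\cdot}_{r(H)}$ are defined as before, now for functions on $[0,1]^k$. Our argument also proves Theorem~5.1 of~\cite{CL17}.

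\begin{theorem}[Conlon--Lee]
	Every reflection hypergraph is weakly norming. It is norming if $S_1\cap\dots\cap S_k=\emptyset$.
\end{theorem}

\begin{proof}
	The number of parts played no role in Section~\ref{sec:proof}. The proofs apply word for word with $\xx_w:=(x_{wW_1},\dots,x_{wW_k})$ and $d:=|W_1\cap\dots\cap W_k|$. If the $S_i$ have no common element, then $U_1\cap\dots\cap U_k=\{0\}$, so that $d=1$.
\end{proof}

\section{Concluding remarks}

\textbf{Recovering percolation.}
Although we did not need percolating sequences, the same argument shows that they exist. The proof of Proposition~\ref{prop:max} applies to any finite non-empty set of colourings that is closed under folding and any function $\Lambda$ on that set with $2\Lambda(\chi)\leq\Lambda(\chi^L)+\Lambda(\chi^R)$. Colour $W_1\cap W_2$ red and the rest of $W$ blue, consider all colourings obtainable from this one by repeated folding, and let $\Lambda$ count the red elements. The required inequality holds with equality, so some constant colouring maximises $\Lambda$, and it must be red. To translate this back to $H$, let $\phi$ be the map on $V(H)$ that fixes $V_L\cup V_0$ and acts as $t$ on $V_R$. If $\chi_w=c(e(w))$ for an edge-colouring $c$ of $H$, then $\chi^L_w=c(\phi(e(w)))$, and similarly for $\chi^R$. We have therefore spread a single red edge over all of $H$ by folding.

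\medskip

\noindent
\textbf{Beyond reflection graphs.}
Conlon and Lee~\cite[Conjecture~6.1]{CL17} conjectured that a bipartite graph is weakly norming whenever the group generated by its cut involutions, the involutions along which it can be folded, is transitive on edges. Our proof does not settle this. In that generality, it remains true that the folds of a maximiser are maximisers, but we do not know of a substitute for the graph $\Gamma$ with which to break ties.

\end{document}
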